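# Sharp criteria for the energy cascade in mixed 3- and 4-wave kinetic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Staffilani and Tran proved that isotropic solutions of $\partial_tf=C_{12}[f]+C_{22}[f]+C_{31}[f]$ lose energy in finite time when the initial energy has a heavy polynomial tail, and immediately when the tail is very heavy. We remove the tail hypothesis from the first statement. For positive interaction weights every datum of positive energy cascades in finite time, except monochromatic data under $C_{22}$ alone. We replace the second statement by a necessary and sufficient condition. We also find the blow-up rate at the cascade time and show that, apart from lattice data under $C_{22}$ alone, the energy tends to zero. As an application we prove the energy-loss threshold $2/3$ for the quasilinear 4-wave equation, recently announced by Luo and Liu.

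## 1. Introduction

Let $F_t$ be the wave-action measure in the frequency variable, and put
$$E(t)=\int\xi\,dF_t,\qquad H(t,R)=\int_{[R,\infty)}\xi\,dF_t,\qquad T^*=\sup\{T\ge0:E=E(0)\text{ on }[0,T)\}.$$

**Known results.** To our knowledge, the best result for the mixed equation is the main theorem of Staffilani and Tran [1]. Their dispersion law is $\omega=C|k|^{1/\theta}$, and their Assumption X involves further parameters $\varpi_1,\varpi_2,\varpi_3,\gamma,\kappa_2$ and $\alpha\in(0,1)$. They assume
$$H(0,R)\ge cR^{-c_{\rm in}}\ \text{ for all large }R,\qquad 0<c_{\rm in}<\kappa_*:=3\varpi_2+2-2\theta+\kappa_2+\gamma. \tag{1.1}$$
They conclude that $T^*<\infty$, and that $T^*=0$ if also
$$c_{\rm in}<\tfrac15\min\Big\{\tfrac{4\varpi_3+3\theta+\alpha}{3},\ \tfrac{3\varpi_1+3\theta+\alpha}{2},\ \tfrac{4\varpi_2+\alpha+\gamma}{6},\ \kappa_*-c_{\rm in}\Big\}.\tag{1.2}$$
They leave the cascade rate open.

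For the acoustic 3-wave equation, Soffer and Tran [2] proved finite-time and eventually total loss of energy. For 4-wave equations, [3, 4] prove transfer of energy to high frequencies as $t\to\infty$.

Luo and Liu [5] study the quasilinear 4-wave equation of [6], whose interaction weight is $(\omega_1\omega_2\omega_3\omega_4)^s$. For the solutions they construct, they announce as forthcoming work energy conservation when $s\le2/3$, and finite-time loss for *suitable* data when $2/3<s\le3/4$.

**What is new.** In the parameters of [1], the relevant exponents for $C_{12},C_{22},C_{31}$ are
$$\beta_1=1+3\varpi_1+3\theta,\qquad \beta_2=1+3\varpi_2+\gamma,\qquad \beta_3=1+3\varpi_3+3\theta. \tag{1.3}$$
Let $\beta$ be the largest of them among the operators present. Under the hypotheses of Section 2 we prove the following for every solution.

1. Finite-time cascade needs no tail condition. It holds for compactly supported data, even under $C_{22}$ alone.
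2. $T^*=0$ if and only if $\limsup_{R\to\infty}R^\beta H(0,R)=\infty$.
3. If $0<T^*<\infty$, then $\sup_{R\ge1}R^\beta H(t,R)\asymp(T^*-t)^{-1}$.
4. $E(t)\to0$, apart from lattice data under $C_{22}$ alone. There is an explicit rate when $C_{12}$ is present with power-law weights.
5. The condition $\beta>0$, which always holds in [1], is necessary: if $\beta\le0$, energy is conserved.

In the example $\omega=|k|^4$ of [1], condition (1.2) requires $c_{\rm in}<1/120$. The sharp exponent is $5/8$.

**Method and credit.** The symmetrization, the monotonicity for convex test functions and the lattice description of supports come from Lu [7] and Escobedo–Velázquez [3]. The $L^2_t$ estimate on frequency shells comes from the gelation proofs of Escobedo–Mischler–Perthame [8] and Fournier [9]. When $C_{12}$ is present, items 1 and 4 are an adaptation of that estimate.

That estimate does not apply directly to $C_{22}$, whose flux vanishes on the diagonal. The same obstacle for coagulation is discussed in [9, 10]. We use instead interactions of two high-frequency waves with one low-frequency wave, which acts as a catalyst. While energy is present at high frequency, the amount of catalyst is integrable in time (Lemma 6). The same amount bounds the rate at which catalysts are destroyed (Lemma 7). If it were integrable on $(0,\infty)$, it would therefore stay bounded below, which is absurd.

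## 2. Setting and results

### The equation

As in [1], we work with the radial weak form. The indices $j=1,2,3$ refer to $C_{12},C_{22},C_{31}$, with constants $c_j\ge0$, not all zero. We call $j$ *active* if $c_j>0$, and only active indices are considered. The *pure case* is $c_1=c_3=0$.

Each operator has two weights $a_j,b_j$ on $[0,\infty)$, and we set $b_j=0$ on $(-\infty,0)$. For $j=2,3$ we sort three frequencies as $x\le y\le z$ and put $w=x+y-z$. For $j=1$ there are two frequencies $y\le z$. In formulas common to all $j$, factors depending only on $x$ are then read as $1$, and terms $\phi(x)$ are omitted.

| $j$ | $h$ | $D\phi$ | $A$ | $B_+$ | $B_-$ | $B_0$ |
|---|---|---|---|---|---|---|
| 1 | $y$ | $\phi(y)$ | $a_1(y)a_1(z)$ | $b_1(z+h)$ | $b_1(z-h)$ | $0$ |
| 2 | $y-x$ | $\phi(y)-\phi(x)$ | $\dfrac{a_2(x)a_2(y)a_2(z)}{(yz)^\theta}$ | $(z+h)^\gamma b_2(z+h)$ | $z^\gamma b_2(z-h)$ | $z^\gamma(w/x)^\theta b_2(w)\mathbf 1_{w>0}$ |
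| 3 | $y+x$ | $\phi(y)+\phi(x)$ | $a_3(x)a_3(y)a_3(z)$ | $b_3(z+h)$ | $b_3(z-h)$ | $0$ |

Define
$$K_j\phi=A\{(B_+-B_-)U+B_-V+B_0W\},\tag{2.1}$$
where
$$\begin{aligned}U&=\phi(z+h)-\phi(z)-D\phi,\\ V&=\phi(z+h)+\phi(z-h)-2\phi(z),\\ W&=\phi(w)+\phi(z)-\phi(x)-\phi(y).\end{aligned}$$
Terms with a negative argument have coefficient zero and are omitted. We set $K_2\phi=0$ if $y=0$.

Write $\int g\,dF^\otimes$ for the integral of $g$, evaluated at the sorted variables, against $F^{\otimes2}$ (if $j=1$) or $F^{\otimes3}$ (if $j=2,3$). The equation is
$$\int\phi\,dF_t=\int\phi\,dF_0+\sum_jc_j\int_0^t\!\!\int K_j\phi\,dF_\tau^\otimes\,d\tau.\tag{2.2}$$

Up to positive factors in the $c_j$, this is the weak form in [1, §3.2], with $F=f\Gamma$ and
$$(a_1,b_1)=(\bar{\mathfrak P},\mathfrak P),\qquad(a_2,b_2)=(\bar{\mathfrak R},\mathfrak R),\qquad(a_3,b_3)=(\bar{\mathfrak Q},\mathfrak Q).$$
Indeed, sort the frequencies that carry a factor $f$. The remaining frequency is $z+h$, $z-h$ or $w$. These three cases contribute $AB_+U$, $AB_-(V-U)$ and $AB_0W$.

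Put $\langle\xi\rangle=1+\xi$, $M_0=\int dF_0$ and $E_0=E(0)$.

**Definition.** A *solution* is a narrowly continuous family $(F_t)_{t\ge0}$ of nonnegative measures on $[0,\infty)$, with $\int\langle\xi\rangle dF_t$ locally bounded in $t$, such that (2.2) holds with absolutely convergent integrals for $\phi=1$ and for all $\phi\in C_c^2([0,\infty))$ with $\phi'(0)=0$.

The only requirement beyond the definitions in [1, 5] is the test function $\phi=1$, which forbids injection of waves at infinite frequency. It is automatic unless $c_2>0$ and $\beta_2>1$ (Section 3). The solutions constructed by truncation in Section 7 satisfy it in that case too.

### Hypotheses

Call $b_j$ *regular* if it is locally Lipschitz on $(0,\infty)$ and $b_j'\le C\xi^{q_j-1}$ a.e. on $[1,\infty)$. We assume throughout:

**(H)** The weights are continuous, nonnegative and nondecreasing, and $b_j(0)=0$. On $[1,\infty)$ we have $a_j\asymp\xi^{p_j}$ and $b_j\asymp\xi^{q_j}$, with $p_j,q_j\ge0$. Moreover:

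- For $j=1,3$: $p_j<1$ and $\mu_j:=p_j+q_j\le1$.
- For $j=2$: $0<\theta<1$, $\gamma\ge0$, $p_2\le1$, $q_2>0$ and $\mu_2:=p_2+q_2+\gamma-\theta<2$. The weight $b_2$ is regular, and $b_2\le C\xi^{2\theta-1}$ on $(0,1]$.

For existence and for Theorem 1(c) only, we add a condition that holds automatically for power laws.

**(R)** If $j\in\{1,3\}$ and $\mu_j=1$, then $b_j$ is regular.

With $\theta_2=\theta$ and $\theta_1=\theta_3=0$, put
$$\beta_j=\mu_j+p_j-\theta_j-1,\qquad \beta=\max_{j\text{ active}}\beta_j,\qquad \|F_t\|=\sup_{R\ge1}R^\beta H(t,R).$$
Note that $\beta_1,\beta_3<1$. Fix $\omega_0\in[0,1]$ such that all active weights are positive on $(\omega_0,\infty)$. The choice $\omega_0=1$ is always possible, and $\omega_0=0$ is possible for power laws.

### Results

**Theorem 1 (sharp thresholds).** Let $F$ be any solution.

(a) If $\beta\le0$, then $T^*=\infty$.

(b) If $\beta>0$ and $\|F_0\|=\infty$, then $T^*=0$.

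(c) If $\beta>0$, (R) holds and $\|F_0\|<\infty$, then $T^*\ge c/(1+\|F_0\|)$. Here $c>0$ depends only on the coefficients and on an upper bound for $M_0+E_0$. If moreover $T^*<\infty$, then $\|F_t\|\asymp(T^*-t)^{-1}$ as $t\uparrow T^*$, with constants depending on the solution.

**Theorem 2 (cascade without a tail condition).** Suppose that $\beta_j>0$ for all active $j$, or that $c_1>0$ and $\beta_1>0$. Let $F$ be any solution.

(a) Suppose $F_0((\omega_0,\infty))>0$. In the pure case, suppose also that $F_0|_{(\omega_0,\infty)}$ is not a single atom. Then $T^*<\infty$.

(b) Let $\omega_0=0$. In the pure case, suppose that $F_0|_{(0,\infty)}$ is not carried by an arithmetic progression. Then $E(t)\to0$ as $t\to\infty$.

(c) If $c_1>0$ and $a_1,b_1$ are constant multiples of powers, then $E(t)\le Ct^{-1/(1+\beta_1)}$.

**Proposition 3.** Under (R), every $F_0\ge0$ with $M_0+E_0<\infty$ is the initial value of a solution.

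Neither exception in the pure case can be dropped. A single atom is stationary, because $U=V=W=0$ when $x=y=z$. Lattice solutions with $\inf_tE(t)>0$ are given at the end of Section 7.

### Comparison with [1] and [5]

Assumption X of [1] implies (H), with $\Gamma=c\,\xi^{3\theta-1}$ and
$$p_j=1+\varpi_j,\qquad q_1=3\theta+\varpi_1,\qquad q_2=2\theta+\varpi_2,\qquad q_3=3\theta+\varpi_3.$$
Indeed, its conditions $3\theta+2\varpi_{1}\le0$, $3\theta+2\varpi_{3}\le0$, $\theta+\varpi_2\le0$ and $\gamma\le1$ give $\mu_1,\mu_3\le1$ and $\mu_2\le2-\theta$. Its condition $\mathfrak R'\asymp\xi^{\kappa_2}$ with $\kappa_2\ge-1$ forces $q_2>0$ and $\kappa_2=q_2-1$. (The example in [1] lists $\kappa_2=q_2$. Its weights satisfy (H) and (R), and we do not use $\kappa_2$.)

The exponents $\beta_j$ are then those of (1.3), and Assumption X makes them positive. It gives $\beta_1,\beta_3>1-\alpha$ directly. Its inequalities $2\varpi_2+\theta+\gamma\ge0$ and $3\varpi_2+2-2\theta>0$ give $\beta_2>(1-\theta)/3$.

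Condition (1.2) implies $c_{\rm in}<\frac1{10}\min_j\beta_j$, so Theorem 1(b) contains the immediate cascade of [1]. Condition (1.1) implies unbounded support, so Theorem 2(a) contains its finite-time cascade. Moreover $\kappa_*=\beta_2+\varpi_2<\beta_2$. Hence, when $c_2>0$, *all* data satisfying (1.1) have $T^*=0$.

The equation of [5] is the pure case with $\theta=\frac12$, $\gamma=0$ and $a_2=b_2=\xi^s$. Here $\beta=3s-2$, and we obtain the following.

**Corollary 4.** Consider any solution of the isotropic quasilinear 4-wave equation with $0<s\le1$. If $s\le2/3$, energy is conserved. If $s>2/3$, then $T^*<\infty$ whenever $\operatorname{supp}F_0$ contains two positive frequencies, and $T^*=0$ if and only if $\sup_{R\ge1}R^{3s-2}H(0,R)=\infty$.

## 3. Kernel estimates

Unless stated otherwise, $C,c>0$ depend only on the coefficients and on an upper bound for $M_0+E_0$. We often use that
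$$\int g_1(x)g_2(y)g_3(z)\,dF^\otimes\le6\prod_i\int g_i\,dF\qquad(g_i\ge0).$$

Monotonicity of the weights gives $0\le B_0\le B_-\le B_+$. Let $\nu_j=1$ if $b_j$ is regular and $\nu_j=0$ otherwise, and put
$$\delta_j=1+\nu_j-\mu_j\ge0.$$
Under (R), every $\delta_j$ is positive.

For $z\ge2$ we have
$$AB_+\le Ca_j(x)\langle y\rangle^{p_j}y^{-\theta_j}z^{\mu_j},\qquad B_+-B_-+B_0\le C(y/z)^{\nu_j}B_+.$$
The second bound is trivial if $\nu_j=0$ or $y\ge z/4$. Otherwise $B_0=0$ and $h\le2y\le z/2$, and it follows from the bound on $b_j'$. Since $\nu_j\ge\theta_j$, we obtain for $z\ge2$
$$A(B_+-B_-+B_0)+\frac yzAB_-\le C\Pi_j,\qquad \Pi_j:=a_j(x)\langle y\rangle^{\beta_j+\delta_j}z^{1-\delta_j}\le C\langle x\rangle\langle y\rangle^{\beta_j}z.\tag{3.1}$$

For $r>0$ define
$$\Psi_r(\xi)=\int_1^2\min(\xi,r\sigma)\,d\sigma,\qquad \eta_r(\xi)=\xi-\Psi_r(\xi),\qquad \zeta_r=\tfrac32-\Psi_r/r.$$
The function $\Psi_r$ is concave and 1-Lipschitz, with $\Psi_r''=-r^{-1}\mathbf 1_{(r,2r)}$. It equals $\xi$ on $[0,r]$ and $3r/2$ on $[2r,\infty)$. Both $\Psi_r$ and $\zeta_r$ are nondecreasing in $r$. Since $K_j$ annihilates the function $\xi$, we may set
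$$k_j^r:=-K_j\Psi_r=K_j\eta_r.$$
Since $K_2$ also annihilates constants, $k_2^r=rK_2\zeta_r$.

**Lemma 5.**

(i) Let $r\ge1$, let $\phi$ be Lipschitz and constant on $[2r,\infty)$, and put $[\phi]=\|\phi\|_\infty+r\operatorname{Lip}\phi$. Then $|K_j\phi|\le C[\phi]$ for $z\le2$, and $|K_j\phi|\le C[\phi]\Pi_j$ for $z\ge2$. If $\phi\in C^2$, then $K_j\phi$ is continuous and vanishes on $\{y=0\}$.

(ii) We have $k_j^r\ge0$ for all $r>0$. For $r\ge6$, we have $k_j^r\le C\min(y,r)\,\Pi_j\mathbf 1_{z>r/3}$.

(iii) Let $j=2$. If $b_2(y)\ge2b_2(2x)$, then $B_+\ge B_-+B_0$. Moreover, there is $\Lambda\ge2$ such that, for every $r\ge1$ and every $\phi\ge0$ vanishing on $[2r,\infty)$, we have $K_2\phi\ge0$ on $\{y\ge\Lambda r\}$.

*Proof.* (i) Let $z\ge2$. Clearly $|U|,|V|,|W|\le4[\phi]$. If $y<z/4$, then $h\le z/2$, so $V=0$ unless $z<4r$. In that case $|V|\le4y[\phi]/r\le16[\phi]y/z$. Thus $|V|\le16[\phi]y/z$ always, and (3.1) applies.

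For $z\le2$ only $j=2$ needs an argument. There $|U|,|V|,|W|\le2y\operatorname{Lip}\phi$; for $W$ use $z-y=x-w\le y$. For bounded $z$ we also have $AB_+\le Cy^{-\theta}z^{\theta-1}$. Hence
$$|K_2\phi|\le C(y/z)^{1-\theta}\operatorname{Lip}\phi.$$
If $\phi\in C^2$, subtract its tangent at $0$. All arguments lie in $[0,2z]$, so $\operatorname{Lip}\phi$ may be replaced by $2z\|\phi''\|_\infty$. This proves continuity at $y=0$. Continuity elsewhere, and for $j=1,3$, follows from $b_j(0)=0$. For $j=1,3$ and $y=0$ we have $B_+=B_-$ and $V=0$.

(ii) The function $\eta_r$ is convex and vanishes at $0$, so its differences $U,V,W$ are nonnegative. They vanish if $z\le r/3$. For $\Psi_r$ we have $|U|,|V|,|W|\le C\min(y,r)$. If $y<z/4$ and $V\ne0$, then $z<4r$, $y<r$ and $|V|\le h^2/r\le16y^2/z$. Thus $|V|\le C\min(y,r)\,y/z$ always, and (3.1) applies.

(iii) If $w\le0$, then $B_0=0$. If $w>0$, then $w\le z-h<2x$, so
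$$B_-+B_0\le2z^\gamma b_2(2x)\le z^\gamma b_2(y)\le B_+.$$
Since $q_2>0$, we can choose $\Lambda\ge2$ with $b_2(\Lambda r)\ge2b_2(4r)$ for all $r\ge1$. For $y\ge\Lambda r$,
$$K_2\phi=A\{(B_+-B_--B_0)\phi(x)+B_-\phi(z-h)+B_0\phi(w)\}.$$
If $\phi(x)\ne0$, then $x<2r$, so the first coefficient is nonnegative. ∎

**More test functions.** Identity (2.2) extends to every Lipschitz $\phi$ that is eventually constant. To see this, subtract the constant. Approximate uniformly by test functions $\phi_n$ supported in a fixed interval $[0,r]$, $r\ge1$, with bounded Lipschitz constants.

By Lemma 5(i), $|K_j\phi_n|\le C_\phi\langle x\rangle\langle y\rangle\langle z\rangle$, except possibly when $j=2$ and $y\ge\Lambda r$. There Lemma 5(iii) gives $|K_2\phi_n|\le C_\phi K_2\zeta$, where $\zeta\ge0$ is a test function equal to $1$ on $[0,r]$ and to $0$ on $[2r,\infty)$. Dominated convergence applies.

Similarly, if $\beta\le1$, then Lemma 5(i) bounds $|K_j[\chi(\cdot/R)]|$ by $C\langle x\rangle\langle y\rangle\langle z\rangle$ uniformly in $R\ge1$, for a smooth cutoff $\chi$. So in this case the identity for $\phi=1$ follows from the others.

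**The flux.** Since $K_j1\le0$, the mass is nonincreasing. Put
$$G(t,r)=E_0-\int\Psi_r\,dF_t,\qquad J(t,r)=\sum_jc_j\int k_j^r\,dF_t^\otimes\ge0.$$
Then
$$G(t,r)=G(0,r)+\int_0^tJ(\tau,r)\,d\tau=E_0-E(t)+\int\eta_r\,dF_t.\tag{3.2}$$
Thus $G$ takes values in $[0,E_0]$, is nondecreasing in $t$, and is nonincreasing in $r$. As $r\to\infty$ it tends to $E_0-E(t)$, so $E$ is nonincreasing. Since $\frac14\xi\mathbf 1_{\xi\ge2r}\le\eta_r\le\xi\mathbf 1_{\xi\ge r}$,
$$H(t,2r)\le4G(t,r)\ \text{ for all }t,\qquad G(t,r)\le H(t,r)\ \text{ if }E(t)=E_0.\tag{3.3}$$

## 4. The two main lemmas

Define the amounts of catalyst
$$m_1(t,L)=1,\qquad m_2(t,L)=\int_{[0,L/2]}a_2\,dF_t,\qquad m_3(t,L)=\int_{[0,\infty)} a_3\,dF_t,$$
and let $m=\sum_{j\text{ active}}m_j$. Since $p_j\le1$, we have $m\le C$.

**Lemma 6 (catalysed flux).** Let $j$ be active with $\beta_j>0$, and let $L\ge L_0>\omega_0$. With $C$ depending also on $L_0$,
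$$\int_0^Tm_j(t,L)H(t,L)^2\,dt\le CL^{-\beta_j}G(T,L)\qquad(T>0),\tag{4.1}$$
$$G(t_1,L)\int_{t_1}^{T^*}m_j(t,L)\,dt\le CL^{-\beta_j}\qquad(0\le t_1<T^*).\tag{4.2}$$

*Proof.* For $\ell\ge L_0$ put $r=\frac54\ell$ and $e(t,\ell)=\int_{[\ell,r)}\xi\,dF_t$. Let $y,z\in[\ell,r)$, and let $x\le\ell/2$ if $j=2$. Then $z+h\ge\frac32\ell=\frac65r$, while all other arguments in (2.1) are at most $r$. Since $\eta_r(\frac65r)=r/50$,
$$k_j^r=AB_+\,\eta_r(z+h)\ge c\,a_j(x)\,\ell^{\beta_j}yz.$$
Put $\tilde m_j=m_j$ for $j=1,2$, and $\tilde m_3(t,\ell)=\int_{[0,5\ell/4)}a_3\,dF_t$. All other contributions to $J$ are nonnegative, so
$$J(t,\tfrac54\ell)\ge c\,\ell^{\beta_j}\,\tilde m_j(t,\ell)\,e(t,\ell)^2.\tag{4.3}$$

Let $\ell_n=(5/4)^nL$ and
$$\Sigma(t)=\sum_{n\ge0}\tilde m_j(t,\ell_n)^{1/2}e(t,\ell_n).$$
By (3.2), $\int_0^TJ(t,\ell_{n+1})\,dt\le G(T,L)$. Minkowski's inequality and (4.3) give
$$\|\Sigma\|_{L^2(0,T)}\le C\,G(T,L)^{1/2}\sum_{n\ge0}\ell_n^{-\beta_j/2}\le C\big(L^{-\beta_j}G(T,L)\big)^{1/2}.$$

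For (4.1) it remains to show $m_j(t,L)H(t,L)^2\le C\Sigma(t)^2$. For $j=1,2$ this holds because $\tilde m_j$ is nondecreasing in $\ell$.

For $j=3$, the bound $p_3\le1$ gives $a_3(\xi')\xi\le Ca_3(\xi)\xi'$ whenever $L_0\le\xi\le\xi'$. So in the triple integral $m_3H^2$ we may move the weight $a_3$ to the smallest variable. This gives
$$m_3H^2\le C\int\mathbf 1_{y\ge L}\,a_3(x)\,yz\,dF_t^\otimes\le C\sum_{n\le n'}\tilde m_3(t,\ell_n)\,e(t,\ell_n)\,e(t,\ell_{n'})\le C\Sigma^2.$$

For (4.2) we may assume $G(t_1,L)>0$. Let $\varkappa=L^{\beta_j}/C$, with $C$ from (4.1). For $t_1\le T<T^*$ put
$$Z(T)=G(t_1,L)+\varkappa\int_{t_1}^Tm_j(t,L)\,G(t,L)^2\,dt.$$
By (3.3) and (4.1), $Z(T)\le2G(T,L)$. Hence $Z'\ge\frac\varkappa4m_jZ^2$ a.e. Integrating $-(1/Z)'$ gives $\frac\varkappa4\int_{t_1}^{T^*}m_j\,dt\le1/G(t_1,L)$. ∎

For $0<u<v$, the *bump on $[u,v]$* is the function
$$\phi(\xi)=\sin\big(\lambda(\xi-u)\big)\mathbf 1_{[u,v]}(\xi),\qquad\lambda=\pi/(v-u).$$

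**Lemma 7 (persistence).** Let $\phi$ be the bump on $[u,v]$. Let $L\ge2v$, and if $c_2>0$ assume $b_2(L/2)\ge2b_2(2v)$. Then for $t\ge t_0\ge0$,
$$\int\phi\,dF_t\ge\exp\Big(-C\int_{t_0}^tm(\tau,L)\,d\tau\Big)\int\phi\,dF_{t_0},$$
where $C$ depends also on $u,v,L$.

Every sufficiently large $L$ satisfies these conditions.

*Proof.* By Gronwall's lemma it suffices to show that
$$\int K_j\phi\,dF_t^\otimes\ge-C\,m_j(t,L)\int\phi\,dF_t.\tag{4.4}$$

Let $j=1$ or $3$. Then $K_j\phi\ge-2AB_+(\phi(x)+\phi(y)+\phi(z))$. Since $\mu_j\le1$, we have $AB_+\le Ca_j(x)a_j(y)\langle z\rangle$. As $\phi$ is supported in $[u,v]$,
$$K_j\phi\ge-C\big\{\phi(x)a_j(y)\langle z\rangle+\phi(y)a_j(x)\langle z\rangle+\phi(z)a_j(x)\big\}.$$
This gives (4.4).

Let $j=2$. We first claim that $V\ge-\lambda^2h^2\phi(z)$. This is trivial if $\phi(z)=0$ or $\lambda h\ge\pi$. Otherwise $\lambda(z\pm h-u)\in(-\pi,2\pi)$, so $\phi(z\pm h)\ge\sin(\lambda(z\pm h-u))$. Then $V\ge2(\cos\lambda h-1)\phi(z)$, which proves the claim.

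Also $U\ge\phi(x)-\phi(y)-\phi(z)$ and $W\ge-\phi(x)-\phi(y)$. Therefore
$$\begin{aligned}K_2\phi\ge{}&A(B_+-B_--B_0)\,\phi(x)-A(B_+-B_-+B_0)\,\phi(y)\\&-A(B_+-B_-+\lambda^2h^2B_-)\,\phi(z).\end{aligned}$$
Put $\tilde a=a_2\mathbf 1_{[0,L/2]}$. We bound the three terms in turn.

- Let $x\in[u,v]$. By Lemma 5(iii), the first term is nonnegative unless $w>0$ and $y\le L/2$. In that case $u\le x\le y\le z\le L$, and the term is at least $-C\tilde a(y)\phi(x)$.
- Let $y\in[u,v]$. Then $x\le L/2$. The second term is at least $-C\tilde a(x)\langle z\rangle\phi(y)$, by (3.1) if $z\ge2$ and trivially if $z\le2$.
- Let $z\in[u,v]$. Then $B_+-B_-+\lambda^2h^2B_-\le Cy$. For $y\le u/2$ this follows from $h\le y$ and the local Lipschitz property of $b_2$. For $y>u/2$ it is trivial. So the third term is at least $-C\tilde a(x)y^{1-\theta}\phi(z)\ge-C\tilde a(x)\phi(z)$.

Integration gives (4.4). ∎

## 5. Proof of Theorem 2

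Let $S$ be the set of $\xi>\omega_0$ such that every neighbourhood of $\xi$ has positive $F_t$-measure for some $t$. By Lemma 7, each such neighbourhood then has positive measure for all large $t$.

**Step 1: $S$ is closed under collisions.** Let $j$ be active and let $x,y,z\in S$ (only $y,z$ if $j=1$). Let $\xi$ be $z+h$, $z-h$ or, if $j=2$, $w$. We claim that $\xi\in S$ whenever $\xi>\omega_0$.

If not, there is a bump $\phi$ with $\phi(\xi)>0$ and $\int\phi\,dF_t=0$ for all $t$. For each active $i$ we then have, $F_t^\otimes$-almost everywhere,
$$K_i\phi=A\{B_+\phi(z+h)+B_-\phi(z-h)+B_0\phi(w)\}\ge0.$$
For $i=j$ the right side is positive near the chosen tuple, hence on a set of positive measure for all large $t$. This contradicts (2.2).

Thus $2S\subset S$ if $c_1>0$, and $3S\subset S$ if $c_3>0$. If $c_2>0$, then
$$(S+S-S)\cap(\omega_0,\infty)\subset S.$$
Under the hypotheses of (a), $S$ is therefore unbounded.

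In the pure case of (b), the group $\mathcal G$ generated by $S-S$ is not cyclic, so it is dense in $\mathbb R$. For $\xi\in S$, every positive element of $\xi+\mathcal G$ lies in $S$: add the positive increments first and the negative ones afterwards. Hence $\inf S=0$ in this case.

**Step 2: the amount of catalyst is not integrable.** Let $\xi\in S$ and $L>2\xi$, with $b_2(L/2)>2b_2(2\xi)$ if $c_2>0$. We claim that
$$\int_0^\infty m(t,L)\,dt=\infty.\tag{5.1}$$
Choose a bump $\phi$ on a small interval around $\xi$ in $(\omega_0,\infty)$, so that Lemma 7 applies with this $L$. Choose $t_0$ with $\int\phi\,dF_{t_0}>0$. If (5.1) failed, Lemma 7 would give $\inf_{t\ge t_0}\int\phi\,dF_t>0$. But $m(t,L)\ge c_\phi\int\phi\,dF_t$, so (5.1) would hold after all.

In particular, if $S\neq\emptyset$, then (5.1) holds for all large $L$.

**Step 3: proof of (a).** Since $G\le E_0$ and $m_j$ is bounded, (4.1) gives, for every $L>\omega_0$,
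$$\liminf_{t\to\infty}H(t,L)>0\ \Longrightarrow\ m_j(\cdot,L)\in L^1(0,\infty)\ \text{ for all active }j\text{ with }\beta_j>0.\tag{5.2}$$

Suppose $T^*=\infty$, and fix a large $L$ satisfying (5.1). Since $S$ is unbounded, $G(t_0,L)>0$ for some $t_0$. By (3.3), $H(t,L)\ge G(t_0,L)$ for all $t\ge t_0$, so (5.2) applies.

If $c_1>0$, then $\beta_1>0$, and (5.2) contradicts $m_1=1$. If $c_1=0$, then all active $\beta_j$ are positive, and (5.2) contradicts (5.1).

**Step 4: proof of (b).** Suppose $E_\infty=\lim_{t\to\infty} E(t)>0$. Then $S\ne\emptyset$. For $\varepsilon=E_\infty/(2M_0)$ we have $H(t,\varepsilon)\ge E_\infty/2$ for all $t$. By (5.2), $c_1=0$ and $m(\cdot,\varepsilon)\in L^1(0,\infty)$.

If $c_3>0$, then $a_3$ is bounded below on $[\varepsilon/2,\infty)$. Hence $m(t,L)\le C_{L,\varepsilon}\,m(t,\varepsilon)$ for every $L$. This contradicts (5.1).

In the pure case, $\inf S=0$ and $b_2(0)=0$. So Step 2 applies with $L=\varepsilon$ and a small $\xi\in S$. This is again a contradiction.

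**Step 5: proof of (c).** For power laws, (4.3) with $j=1$ holds uniformly in $\ell>0$. By (3.2),
$$\int_t^\infty J(\tau,r)\,d\tau\le\int\Psi_r\,dF_t\le C\min(E(t),r).$$
Sum over $\ell_n=(5/4)^n$, $n\in\mathbb Z$. Since $0<\beta_1<1$,
$$\|E\|_{L^2(t,\infty)}\le C\sum_{n\in\mathbb Z}\ell_n^{-\beta_1/2}\min(E(t),\ell_n)^{1/2}\le CE(t)^{(1-\beta_1)/2}.$$
So $Y(t)=\int_t^\infty E^2$ satisfies $-Y'\ge cY^{2/(1-\beta_1)}$ a.e. This gives $Y(t)\le Ct^{-(1-\beta_1)/(1+\beta_1)}$. The claim follows from $tE(2t)^2\le Y(t)$. ∎

## 6. Proof of Theorem 1

**(a)** If $\beta\le0$, Lemma 5(ii) and (3.1) give $J(t,r)\le CH(t,r/3)$ for $r\ge6$. The right side is bounded and tends to $0$ as $r\to\infty$. By (3.2) and dominated convergence, $E_0-E(t)=\lim_{r\to\infty}G(t,r)=0$.

**(b)** Suppose that $F_{t_0}((1,\infty))>0$ for some $t_0<T^*$. Choose a bump $\phi$ on $[u,v]\subset(1,\infty)$ with $\int\phi\,dF_{t_0}>0$, and an active $j$ with $\beta_j=\beta$. In this part, constants may depend on $F_{t_0}$ and $\phi$.

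Lemma 7 and $m\le C$ give $\int\phi\,dF_t\ge ce^{-Ct}$ for $t\ge t_0$. Hence $m_j(t,L)\ge ce^{-Ct}$, uniformly in $L\ge2v$. Insert this in (4.2) and use $H(t,2L)\le4G(t,L)$. For $R\le4v$ use $H(t,R)\le E_0$. We obtain
$$\|F_t\|\le C+C\Big(\int_t^{T^*}e^{-C\tau}d\tau\Big)^{-1}\qquad(t_0\le t<T^*).\tag{6.1}$$
If $\|F_0\|=\infty$ and $T^*>0$, we may take $t=t_0=0$, which is a contradiction.

**(c)** Fix $R\ge6$ and put
$$N(t)=1+\sup_{0<r\le R}r^\beta G(t,r).$$
This function is bounded and nondecreasing. No constant below depends on $R$. By (3.3) and the monotonicity of $H$ in its second argument,
$$H(t,\rho)\le CN(t)\rho^{-\beta}\qquad(0<\rho\le2\Lambda R).\tag{6.2}$$
For $6\le r\le R$ we split $J(t,r)$ into three parts.

*The region $y<2\Lambda r$.* By Lemma 5(ii),
$$k_j^r\le C\langle x\rangle\langle y\rangle^{1+\beta+\delta_j}\,r^{-\delta_j}\,z\,\mathbf 1_{z>r/3}.$$
Since $\delta_j>0$, a dyadic decomposition and (6.2) give
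$$\int_{[0,2\Lambda r)}\langle\xi\rangle^{1+\beta+\delta_j}dF_t\le CN(t)\,r^{\delta_j}.$$
So this region contributes at most $CN(t)H(t,r/3)\le CN(t)^2r^{-\beta}$.

*The region $y\ge2\Lambda r$, for $j=1,3$.* Since $\beta_j\le\min(1,\beta)$,
$$k_j^r\le C\langle x\rangle\, r\,y^{\beta_j}z\le C\langle x\rangle\, r^\beta yz.$$
The contribution is at most $Cr^\beta H(t,r)^2\le CN(t)^2r^{-\beta}$.

*The region $y\ge2\Lambda r$, for $j=2$.* Apply Lemma 5(iii), with $2r$ in place of $r$, to $\zeta_{2r}-\zeta_r\ge0$. It gives $k_2^r\le\frac12k_2^{2r}$. By (3.2), the integral of this contribution over $[0,t]$ is at most $\frac12G(t,2r)\le\frac12G(t,r)$.

Absorbing the last term in (3.2), we get
$$r^\beta G(t,r)\le2r^\beta G(0,r)+C\int_0^tN^2\,d\tau\qquad(6\le r\le R).$$
For $r<6$ use $G\le E_0$. Since $G(0,r)\le H(0,r)$,
$$N(t)\le N_0+C\int_0^tN^2\,d\tau,\qquad N_0=C(1+\|F_0\|).$$
Hence $N(t)\le2N_0$ for $t\le1/(2CN_0)$. Letting $R\to\infty$ gives $G(t,r)\le2N_0r^{-\beta}$ for all $r>0$. So $E(t)=E_0$ on this time interval, and $T^*\ge c/(1+\|F_0\|)$.

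Now let $T^*<\infty$. Applying this bound to the solution restarted at time $t<T^*$ gives
$$1+\|F_t\|\ge\frac{c}{T^*-t}.$$
In particular $F_{t_0}((1,\infty))>0$ for some $t_0<T^*$. Then (6.1) gives the matching upper bound. ∎

## 7. Proof of Proposition 3

**Truncation.** Replace $K_j\phi$ by $\chi_nK_j\phi$, where $\chi_n=\mathbf 1_{\{y\ge1/n,\ z\le n\}}$. All coefficients are then bounded. The equation becomes an ODE $\dot F=Q_n(F)$, with $Q_n$ a continuous polynomial map on the signed measures normed by $\int\langle\xi\rangle\,d|F|$.

Only $\phi(x),\phi(y),\phi(z)$ can have negative coefficients in (2.1). So $Q_n(F)+\lambda F\ge0$ for all $F\ge0$ in a given ball, if $\lambda$ is large. Picard iteration with the integrating factor $e^{\lambda t}$ gives a nonnegative solution $F^n$ with datum $F_0$. Its mass is nonincreasing and its energy is constant, so it is global. Testing with $\Psi_r$ gives
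$$c_2\int_0^\infty\!\!\int\chi_nk_2^r\,d(F^n_t)^\otimes dt\le E_0\qquad(r>0).\tag{7.1}$$

**Uniform tails.** Let $\phi\in C^2$ be constant on $[r_0,\infty)$, with $r_0\ge1$. Take $r\ge r_0$ and $Z\ge2$.

- On $\{z>Z,\ y<\Lambda r\}$, Lemma 5(i) gives $|K_j\phi|\le C_{\phi,r}Z^{-\delta_j}\langle x\rangle z$.
- On $\{y\ge\Lambda r\}$, for $j=1,3$, it gives $|K_j\phi|\le C_\phi r^{\beta_j-1}\langle x\rangle yz$.
- On $\{y\ge\Lambda r\}$, for $j=2$, we use $|\phi-\phi(r_0)|\le4\|\phi\|_\infty\zeta_r$. Lemma 5(iii) then gives $|K_2\phi|\le4\|\phi\|_\infty k_2^r/r$.

Use (7.1), and let first $Z\to\infty$ and then $r\to\infty$. For every $T$ we obtain
$$\lim_{Z\to\infty}\ \sup_n\int_0^T\!\!\int_{\{z>Z\}}\chi_n|K_j\phi|\,d(F^n_t)^\otimes dt=0.\tag{7.2}$$

**Passage to the limit.** The function $K_j\phi$ is bounded on $\{z\le Z\}$. Together with (7.2), this shows that the functions $t\mapsto\int\phi\,dF^n_t$ are equicontinuous on $[0,T]$. The energy bound gives tightness. By the Arzelà–Ascoli theorem and a diagonal argument, a subsequence converges narrowly, for every $t$, to a narrowly continuous family $F_t$ with $\int\langle\xi\rangle\,dF_t\le M_0+E_0$.

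By Lemma 5(i), $K_j\phi$ is continuous and vanishes on $\{y=0\}$. Hence $\chi_nK_j\phi\to K_j\phi$ locally uniformly. So the collision integrals converge once a continuous, compactly supported cutoff in $z$ is inserted. By Fatou's lemma, the tail bound (7.2) also holds for $F$, without $\chi_n$. Removing the cutoff gives (2.2), with absolutely convergent integrals. ∎

**Lattice solutions.** In the pure case, let $0<\xi_0<d$, and let $F_0\ne0$ be carried by $\{\xi_0,\xi_0+d,\xi_0+2d,\dots\}$. Each $Q_n$ preserves the class of measures carried by this closed set, so the solution constructed above is carried by it. Its mass is conserved, so $E(t)\ge\xi_0M_0$ for all $t$. Thus the exception in Theorem 2(b) cannot be dropped.
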